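\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hf}{\tfrac12}

\title{Galois conjugates of entropies of real multimodal maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

A \emph{multimodal map} is a continuous self-map $f$ of an interval with finitely many \emph{laps}, i.e. maximal intervals of strict monotonicity. The number of laps is its \emph{degree}. If the turning points and the endpoints have finite orbits, then $f$ is \emph{postcritically finite}. These orbits then define a Markov partition, and the \emph{growth rate} $s(f) := e^{h(f)}$ is the spectral radius of its transition matrix $A$. Thurston determined the values of this eigenvalue.

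\begin{theorem}[\cite{Th}]
A number is the growth rate of a postcritically finite multimodal map if and only if it is a positive algebraic integer which is not exceeded in modulus by any of its Galois conjugates.
\end{theorem}

The theorem controls neither the other eigenvalues of $A$ nor the degree of $f$. In degree two, the Galois conjugates of growth rates accumulate on a fractal set, studied by Tiozzo \cite{Ti} and later in \cite{BDLW}, \cite{LTW}. A recurring difficulty there is that $A$ may have eigenvalues which are not conjugates of $s(f)$. This leads to the following

\medskip
\textbf{Question.} Which collections of algebraic integers form the whole spectrum of a postcritically finite map?
\medskip

Refining the partition can add roots of unity to the spectrum, so we discard them.

\begin{definition}
The \emph{reduced determinant} $\chi_f(t)$ is the polynomial $\det(1-tA)$ with all cyclotomic factors removed, normalized by $\chi_f(0)=1$.
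\end{definition}

By \cite{MT}, this is also the non-cyclotomic part of the kneading determinant. Our main result answers the Question for mixing maps.

\begin{theorem} \label{main}
Let $p \in \Z[t]$ have constant term $1$ and no cyclotomic factor. Then $p = \chi_f$ for some topologically mixing, postcritically finite multimodal map $f$ if and only if the following hold:
\begin{enumerate}
\item $p$ has a simple root $1/\lambda$ with $\lambda > \sqrt2$, and its other roots have larger modulus;
\item $p$ is congruent modulo $2$ to a (possibly empty) product of cyclotomic polynomials.
\end{enumerate}
\end{theorem}

This is the counterpart for interval maps of the description of the spectra of primitive integer matrices, conjectured by Boyle and Handelman \cite{BH} and proved by Kim, Ormes and Roush \cite{KOR}. It tells us exactly when extra eigenvalues can be avoided.

\begin{corollary} \label{cor}
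Let $p \in \Z[t]$ have constant term $1$, have no cyclotomic factor, and satisfy \textup{(1)}. Then $p$ divides $\chi_f$ for some mixing $f$ of growth rate $\lambda$. If $p$ is irreducible, there is a postcritically finite $f$ whose eigenvalues, apart from $0$ and roots of unity, are just the conjugates of $\lambda$, each taken once, if and only if $p$ satisfies \textup{(2)}.
\end{corollary}

For instance, \cite[\S 7.3]{Ti} exhibits a non-renormalizable unimodal map with kneading polynomial $(1-t-t^3)(1-t^2+t^3)$, and asks for the origin of this factorization. Modulo $2$, the first factor is a proper divisor of the seventh cyclotomic polynomial. Hence \emph{every} postcritically finite map with this growth rate has an extra non-cyclotomic factor.

Let us now turn to maps of a given degree $d$. A \emph{uniform $\lambda$-expander} is a piecewise linear map with slopes $\pm\lambda$. Thurston showed that, if $\lambda$ is a Pisot number, postcritically finite maps are dense among the $\lambda$-expanders of degree $d$. He asked for which $\lambda$ they are dense, for which $\lambda$ there are infinitely many, and whether the first set of $\lambda$ is dense in $(1,d)$ \cite[Question 2.2]{Th}.

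For Salem numbers his experiments suggest that the tent map is usually not postcritically finite. The parallel problem for $\beta$-expansions goes back to Schmidt \cite{Sc}; see \cite{Bo2}, \cite{AH} for partial results. We shall see that one more lap removes the difficulty.

\begin{theorem} \label{salem}
For every Salem number $\lambda$ there are infinitely many postcritically finite uniform $\lambda$-expanders of degree $\lceil \lambda \rceil + 1$, no two of them affinely conjugate.
\end{theorem}

No map of degree less than $\lceil\lambda\rceil$ has growth rate $\lambda$. Passing to polynomial models \cite{MTr}, every Salem number below $2$, such as Lehmer's number, is the growth rate of a postcritically finite real cubic polynomial. In the opposite direction we have:

\begin{theorem} \label{dense}
Let $d \geq 3$ and $\sqrt2 < \lambda \leq d-1$. If postcritically finite maps are dense among the uniform $\lambda$-expanders of degree $d$, then $\lambda$ is a Pisot or a Salem number.
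\end{theorem}

The Pisot numbers form a closed countable set \cite{Sa}. Thus, for every $d\ge3$, the last of the three questions has a negative answer unless Salem numbers are dense in $(\sqrt2,d-1)$, which would contradict Boyd's conjecture \cite{Bo1}. Related questions for hyperbolic polynomials are studied in \cite{BvS}, \cite{Ko}. We do not decide whether density holds for Salem numbers, and Theorem \ref{dense} does not cover $d-1<\lambda<d$.

All three theorems are obtained by modifying one explicit map (section \ref{s:review}) on a tiny interval which the new turning values avoid from then on. The determinant then depends \emph{linearly} on their itineraries. For Theorem \ref{main}, we approximate a suitable power series by $p$ times cyclotomic factors (section \ref{s:cyc}) and absorb the error into many small zigzags (section \ref{s:zig}). For the other two theorems we add a single lap, which produces two free orbits, one of them counted twice (sections \ref{s:salem} and \ref{s:dense}).

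Several ingredients come from earlier work. The signed expansions are those of G\'ora \cite{Go} and Thompson \cite{Tho}, and the parity of incidence matrices appears in \cite[\S 3]{Th}. The truncation of a nonnegative series in Lemma \ref{cone} follows \cite{KOR}. Deducing finiteness from bounded conjugates is the method of \cite{Sc}, \cite{Th}.

\section{Review of Markov partitions and expansions} \label{s:review}

\subsection{The reduced determinant}
The transfer operator $\LL\psi(y) := \sum_{f(x)=y}\psi(x)$ acts on step functions, which we consider up to finitely many values. Let $P$ be a finite invariant set containing the endpoints and the turning values. Then $\LL$ preserves the space $V_P$ of step functions with jumps in $P$. If $P$ also contains the turning points, the matrix of $\LL$ is the transpose of the transition matrix.

If $P \subseteq P'$ are two such sets, then $\LL$ acts on $V_{P'}/V_P$ by sending a unit jump at $x$ to $\pm$ a unit jump at $f(x)$. On this quotient, $\det(1-t\LL)$ is a product of factors $1 \pm t^n$. Hence $\chi_f$ can be computed on any $V_P$.

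\begin{proposition} \label{nec}
For any postcritically finite $f$, the polynomial $\chi_f$ satisfies \textup{(2)}. If $f$ is mixing, it also satisfies \textup{(1)}.
\end{proposition}

\begin{proof}
Extend step functions by zero. Modulo $2$, taking jumps identifies $V_P$ with the space of vectors of sum zero in $\mathbb{F}_2^P$, and $\LL$ with the push-forward by $f$. Hence
$$(1-t)\det(1-t\LL) \equiv \prod (1-t^{n_i}) \mod 2,$$
where the $n_i$ are the lengths of the cycles in $P$. Modulo $2$, the cyclotomic polynomials of odd index are pairwise coprime, and the others are powers of them. So (2) survives the removal of cyclotomic factors.

If $f$ is mixing, then $A$ is primitive. Moreover, $f$ has a cycle of odd period greater than $1$, so $s(f) > \sqrt2$ (see \cite{ALM}). This gives (1).
\end{proof}

\subsection{The folded map}
Let us fix $\lambda > \sqrt2$ and consider, on $I := [0,\hf]$, the map
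$$g(x) := \textup{dist}(\lambda x, \Z),$$
which has $\lceil\lambda\rceil$ laps. Its \emph{core} is $Y := [1-\lambda/2, \hf]$ if $\lambda < 2$, and $Y := I$ otherwise. Every interval has an iterate containing $Y$. For $\lambda \le 2$ this is a classical fact about tent maps. For $\lambda>2$, an interval grows by a factor at least $\lambda/2$ until it contains two turning points.

As a consequence, $\lambda^{-1}\LL$ has a spectral gap on functions of bounded variation (\cite{HK}, \cite[Chapter 3]{Ba}). In particular, $\lambda^{-k}\LL^k\one$ converges uniformly and exponentially fast.

Write $\lambda x = a(x) + \sigma(x) g(x)$ with $a(x) \in \Z$ and $\sigma(x) = \pm1$, and put $\epsilon_k(x) := \sigma(x)\cdots\sigma(g^{k-1}x)$. If the orbit of $x$ avoids $\hf$, we define
$$\theta(x) = \theta(x,t) := \sum_{k \geq 0} \epsilon_k(x)\, a(g^k x)\, t^{k+1}.$$
The ambiguity of $\sigma(x)$ when $g(x)=0$ has no effect on this series. We have
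\begin{equation} \label{rec}
\theta(x) = t\,a(x) + t\,\sigma(x)\,\theta(g(x)), \qquad \theta(x,1/\lambda) = x.
\end{equation}
For a step function $\psi = \sum c_x \one_{[0,x]}$ we set $\Theta(\psi) := \sum c_x\theta(x)$, so that $\Theta(\psi)(1/\lambda) = \int\psi$. For an interval $K$ we set $\Delta(K) := \Theta(\one_K)$. If $g^n$ maps $K$ homeomorphically onto $K'$, then $\Delta(K) = t^n\Delta(K')$. Finally, let
$$D_\lambda(t) := 1 - 2\theta(\hf^-), \qquad \textup{where } \theta(\hf^-) := \lim_{x \uparrow 1/2}\theta(x).$$

\begin{lemma} \label{gap}
The series $D_\lambda$ has a simple zero at $1/\lambda$, and no other zero with $|t| \le 1/\lambda$.
\end{lemma}

\begin{proof}
We have $\LL\one_{[0,y]} = 2a(y)\one + \sigma(y)\one_{[0,g(y)]}$. Iterating along the orbit of the germ $\hf^-$ and evaluating at $\hf^-$, we get
$$D_\lambda(t)\sum_{k\ge0} t^k (\LL^k\one)(\hf^-) = \sum_{k \,:\, g^k(1/2) = 1/2} t^k.$$
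The right-hand side is $1$ or $1/(1-t^q)$ for some $q$, so it does not vanish in the unit disk. By the spectral gap, the sum on the left extends holomorphically past $|t| = 1/\lambda$, except for a pole of order at most one at $1/\lambda$. Finally, $D_\lambda(1/\lambda)=0$ by \eqref{rec}.
\end{proof}

The first two laps, $x \mapsto \lambda x$ and $x \mapsto 1-\lambda x$, will be called $0$ and $1$. Lap $1$ contains the fixed point $z := 1/(1+\lambda)$. Identifying points with their itineraries, \eqref{rec} gives
\begin{equation} \label{swap}
\theta(10w) - \theta(01w) = t(1-t).
\end{equation}
The condition $\lambda>\sqrt2$ is equivalent to $z/\lambda > 1-\lambda/2$. It ensures that each sequence $1^i01^\infty$ is the itinerary of a point $w_i$, interior both to $Y$ and to its lap. These points tend to $z$ from alternating sides.

Since the inverse branches contract, there is $j$ such that every sequence in which any two $0$'s are separated by at least $j$ ones is the itinerary of a point close to $z$ or to some $w_i$. Such points form a compact invariant set $X$ in the interior of $Y$.

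Let us fix an interval $W^+ \subset Y$, centered at $z$ and interior to lap $1$. Let $W$ be the interval bounded by $w_i$ and $w_{i+1}$. We take $i$ so large that $W^+$ extends beyond $W$ by at least $B|W|$ on each side, where $B := 1+\lambda/(\lambda-1)$. The inverse of lap $1$ maps each of $W$, $W^+$ into itself, and by \eqref{swap}
$$\Delta(W) = t^{i+1}(1-t).$$
We say that an interval \emph{returns at time $n$} if it has a subinterval which $g^n$ maps homeomorphically onto $W^+$. The next lemma is proved in the appendix.

\begin{lemma} \label{growth}
\begin{enumerate}
\item[(a)] There is $C_0$ such that every interval of length $\delta$ returns at some time $n \le C_0\log(1/\delta)$, and at all later times.
\item[(b)] For each $r>1/\lambda$ there are $\ell \geq 1$ and $m > r^{-\ell}$ subintervals of $W$, with disjoint interiors, which $g^\ell$ maps homeomorphically onto $W^+$.
\item[(c)] For each $\kappa>0$ there is $C_\kappa$ such that $g^n$ has at most $C_\kappa e^{\kappa n}$ laps on any interval of length at most $\lambda^{-n}$.
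\end{enumerate}
\end{lemma}

\section{Cyclotomic approximation} \label{s:cyc}

A \emph{cyclotomic ratio} is a finite product of factors $(1-t^k)^{\pm1}$. Given $r<1$, we write $\Vert \sum c_kt^k\Vert := \sum |c_k| r^k$.

\begin{lemma} \label{cyc}
Let $u \in 1+t\Z[[t]]$ be holomorphic and non-zero in a neighbourhood of the disk $|t| \le r$, and congruent modulo $2$ to a cyclotomic ratio. Then for each $N$ and each $\delta>0$ there is a cyclotomic ratio $\Phi$, with only simple poles and no pole at $1$, such that
$$\Phi - u \in 2t^N\Z[[t]], \qquad \Vert\Phi-u\Vert<\delta.$$
\end{lemma}

\begin{proof}
Write $u = \Phi_0v$, where $\Phi_0$ is a cyclotomic ratio and $v \in 1+2t\Z[[t]]$. The ratios $\phi_k := (1-t^k)/(1+t^k) = 1-2t^k+\dots$ belong to the group $1+2t\Z[[t]]$. So we can write, one degree at a time, $v = \prod_{k\geq1}\phi_k^{b_k}$ with $b_k\in\Z$.

The $n^{th}$ coefficient of $-tv'/v$ is $2\sum kb_k$, summed over the $k \mid n$ with $n/k$ odd. It is $O(r_1^{-n})$ for some $r_1 \in (r,1)$, so M\"obius inversion gives $b_k = O(r_1^{-k})$. Hence the product converges in norm, and $\Phi_0$ times a long partial product has all the required properties, except for those on poles.

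Let $q$ bound the multiplicities of its poles, and let $M$ be a large multiple of their orders as roots of unity. We multiply by $\phi_{2M}\phi_{4M}\cdots\phi_{2^qM}$. Each of these factors vanishes at all the old poles, and their denominators are squarefree, pairwise coprime and non-zero at $1$. Their product tends to $1$ in norm as $M \to\infty$.
\end{proof}

\section{Zigzags and the realization of a polynomial} \label{s:zig}

\subsection{The determinant of a modified map}
Let $\pi(x) := \min\{x,1-x\}$, and let $F(x) := \textup{dist}(\lambda\pi(x),2\Z)$ on $[0,1]$. Then $\pi\circ F = g\circ\pi$.

\begin{proposition} \label{build}
Let $b<\hf$, and let $V\subseteq[0,b]$ be an interval with $g(b)$ as an endpoint. Let $\psi$ be an integer step function, positive on $V$ and zero elsewhere. Suppose that $b$ and the jump points of $\psi$ have finite $g$-orbits contained in $[0,b]$, and that
$$D(t) := 1-2\theta(b)-2t\,\Theta(\psi)$$
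vanishes at $1/\lambda$. Then there is a postcritically finite uniform $\lambda$-expander $f$ of $[0,1]$ such that $\chi_f/D$ is a cyclotomic ratio. It equals $F$ outside $J := (b,1-b)$, and $\pi(f(J)) \subseteq V$.
\end{proposition}

\begin{proof}
Lift $V$ and $\psi$ to the component of $\pi^{-1}(V)$ which has $F(b) = F(1-b)$ as an endpoint. Write $\psi$ as $\one_V$ plus a sum of indicators of intervals whose endpoints are jump points. Consider the closed path which crosses $V$ and comes back, making a detour back and forth over each of these intervals. Its length is $2\int\psi$, and this equals $\lambda|J|$ because $D(1/\lambda)=0$. We let $f$ follow this path with speed $\lambda$ on $J$, and set $f=F$ elsewhere.

Let $P_0$ be the union of the orbits of $0$, $b$ and the jump points. The set $P := \pi^{-1}(P_0)$ avoids $J$, is invariant under $f$, and contains its turning values. A basis of $V_P$ is given by $\one$ and the functions $u_x := \one_{[0,x]}$ and $u'_x := \one_{[1-x,1]}$, for $x \in P_0\setminus\{0\}$. The differences $u_x-u'_x$ lie in the kernel of $\LL$, so we may pass to the quotient by them. There we have, with $u_0=0$,
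$$\LL u_x = a(x)\one+\sigma(x)u_{g(x)}, \qquad \LL\one = 2\LL u_b+2\psi.$$
Extend $\Theta$ to this quotient by $\Theta(\one) := 1$. By \eqref{rec}, the functional $\Theta\circ(1-t\LL)$ vanishes on each $u_x$ and takes the value $D$ on $\one$. Hence
$$\det(1-t\LL) = D\cdot\det(1-tT), \qquad \textup{where } Tu_x := \sigma(x)u_{g(x)}.$$
The last factor is a product of terms $1\pm t^n$.
\end{proof}

\subsection{A cone of series}
Let $p$ be as in Theorem \ref{main}, satisfying (1) and (2). Using Lemma \ref{gap}, let us fix $r\in(1/\lambda,1)$ such that $C_0\log(\lambda r)<1$ and such that $1/\lambda$ is the only zero of $p$ and of $D_\lambda$ in $|t|\le r$.

Take $\ell$ and $m$ from Lemma \ref{growth}(b). Each of the $m$ intervals contains an interval which $g^\ell$ maps onto $W$, and the iterates of these smaller intervals avoid $\hf$ up to time $\ell$. Choose $b_0<\hf$ such that $[0,b_0]$ contains these iterates, $W^+$ and $X$.

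Let $\PP$ be the set of quotients $\Theta(\psi)/\Delta(W)$, where $\psi\geq0$ is an integer step function, supported in $W$, whose jump points have finite orbits in $[0,b_0]$. It is closed under addition. It is also closed under multiplication by $t$, as one sees by pulling back through lap $1$. Taking $W$, and $W$ minus the $m$ smaller intervals, we find
$$1\in\PP, \qquad 1-mt^\ell\in\PP.$$

Let us now fix a large $k$. For every large even $M$, consider the periodic points of $X$ with repeating blocks
$$1^k\,01\,1^j\,0\,1^{k'} \quad\textup{and}\quad 1^k\,10\,1^j\,0\,1^{k'}$$
of length $M$. They lie in $W$, and each block has an even number of ones. By \eqref{swap}, the interval $K$ between them has $\Delta(K) = t^{k+1}(1-t)/(1-t^M)$. Taking $K$ and $W\setminus K$, and putting $k_0 := k-i$, we find
\begin{equation} \label{per}
\frac{t^{k_0}}{1-t^M}\in\PP, \qquad 1-\frac{t^{k_0}}{1-t^M}\in\PP.
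\end{equation}

\begin{lemma} \label{cone}
Let $S := 1+t+\dots+t^{\ell-1}$. If $e\in t^{k_0}\Z[[t]]$ has eventually periodic coefficients and $\Vert e\Vert\le r^{k_0}/m$, then $S+e\in\PP$.
\end{lemma}

\begin{proof}
For a large even period $M$, write $e$ as a finite sum, without cancellation, of terms $\pm t^n$ and $\pm t^n/(1-t^M)$. Such a term belongs to $\PP$ after we add $t^n$ in the first case, and $t^{n-k_0}$ in the second, by \eqref{per}. Hence $e+E\in\PP$ for a polynomial $E$ with nonnegative coefficients and $\Vert E\Vert\le1/m$. It remains to see that $S-E\in\PP$.

Let $\sum Z_nt^n := (S-E)/(1-mt^\ell)$. Since $m^{-1/\ell}<r$, we have
$$Z_n\geq m^{\lfloor n/\ell\rfloor}-m^{n/\ell}\Vert E\Vert\geq0.$$
For $N$ larger than $\ell$ and than the degree of $E$, we have the identity
$$S-E = (1-mt^\ell)\sum_{n\le N}Z_nt^n+m\sum_{N-\ell<n\le N}Z_nt^{n+\ell},$$
and both terms on the right belong to $\PP$.
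\end{proof}

\subsection{Proof of Theorem \ref{main}}
Necessity is Proposition \ref{nec}. We prove sufficiency in four steps.

\emph{Choice of $b$.} Let $\delta$ be small. By Lemma \ref{growth}(a), the interval $(\hf-\delta,\hf)$ contains an interval $K^+$ which is mapped homeomorphically onto $W^+$ at a time $n\le C_0\log(1/\delta)$. Let $K\subset K^+$ correspond to $W$. Among $K,g(K),\dots,g^n(K)$, choose one with the largest right endpoint $b$. Rename it $K$, rename the corresponding image of $K^+$, and let $n\geq 1$ be the time remaining.

Put $h := \hf-b<\delta$. Since $K^+\subseteq I$, we have
$$B|W|\lambda^{-n}\le h, \qquad n\le C_0\log(1/h).$$
For small $\delta$ we have $b>b_0$. The interval $V := g(K)$ has $g(b)$ as an endpoint, and $g^{n-1}$ maps it onto $W$, its iterates staying in $[0,b]$. The orbit of $b$ lands on $z$, so the only pole of $\theta(b)$ is a simple one at $-1$.

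\emph{An ideal solution.} As $h\lambda^n/|W|\geq B$, the greedy expansion in base $\lambda$ gives integers $c_0\geq1$ and $0\le c_k<\lambda$ for $k \geq 1$ such that
$$y^* := \frac1{1-t}+\sum_{k\geq0}c_kt^k \qquad\textup{satisfies}\qquad y^*(1/\lambda) = h\lambda^n/|W|.$$
Then the series
$$D^* := 1-2\theta(b)-2t^n\Delta(W)y^*$$
vanishes at $1/\lambda$. Its last term has norm $O(h(\lambda r)^n) = O(h^{1-C_0\log(\lambda r)})$. Hence $D^*\to D_\lambda$ in norm as $\delta\to0$. By Rouch\'e's theorem, we can fix $\delta$ so small that $1/\lambda$ is the only zero of $D^*$ in $|t|\le r$, and is simple.

\emph{An exact solution.} Since $D^*\equiv1$ modulo $2$, conditions (1) and (2) show that Lemma \ref{cyc} applies to $u := D^*/p$. Take $\Phi$ from the lemma, and define $y$ by
$$p\Phi = 1-2\theta(b)-2t^n\Delta(W)y.$$
Then
$$y-y^* = \frac{p\,(u-\Phi)}{2t^{n+i+1}(1-t)}$$
is an integer series, which we can make as small in norm and of as high order as we wish. Moreover, $y$ is a rational function whose poles are simple and are roots of unity. So its coefficients are eventually periodic.

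Truncating $y^*$ at a high degree, we can write $y = 1+Q+S+e$, where $Q$ is a polynomial with nonnegative integer coefficients and $e$ is as in Lemma \ref{cone}. Thus $y-1\in\PP$. This means that $\Delta(W)y$ is the image under $\Theta$ of a step function as in the definition of $\PP$, which is moreover positive on all of $W$. Its pull-back $\psi$ to $V$ has $\Theta(\psi) = t^{n-1}\Delta(W)y$. Proposition \ref{build} now gives a map $f$ with $\chi_f = p$.

\emph{Mixing.} In the transition graph of $f$, choose an irreducible component with no outgoing edges. The lengths of its intervals form an eigenvector with eigenvalue $\lambda$, and by (1) its matrix is primitive. So the union $I_0$ of these intervals is an invariant interval on which $f$ is mixing. It meets $J$, since otherwise $\pi(I_0)$ would be a $g$-invariant interval missing $\hf$. Hence $I_0$ contains intervals which project into $V$, and into $W$.

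Suppose $\lambda>2$. The map $F$ sends $\pi^{-1}(W)$ close to its fixed point $1-z$, where it reverses orientation. So $I_0$ contains a neighbourhood of $1-z$. This point lies in the last lap, which is mapped onto $[0,1]$. Thus $I_0=[0,1]$.

Suppose $\lambda\le2$. Then $I_0$ contains a point close to $\lambda/2>\hf$, together with its image, which is close to $\lambda(1-\lambda/2)<\hf$. As $\delta$ is small, $J\subset I_0$. Therefore $f$ takes no value to the right of $I_0$, and $f(x)=\lambda x$ to the left of $I_0$. The intervals outside $I_0$ contribute at most a factor $1-t$ to the determinant, so the restriction of $f$ to $I_0$ is the required map. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
The second claim follows from Theorem \ref{main} and Proposition \ref{nec}. For the first, choose $M$ such that $p$ divides $1-t^M$ modulo $2$. Multiplying the quotient by suitable factors $1-t^k$, we make it congruent to $1$ modulo $2$ and $t^N$. Let $q$ be its lift with coefficients $0$ and $1$. For large $N$, the polynomial $q$ has no zero in $|t|\le1/\lambda$. Then Theorem \ref{main} applies to $pq$, with its cyclotomic factors removed.
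\end{proof}

\section{One more lap: Salem numbers} \label{s:salem}

Suppose that $\lambda>\sqrt2$ is not an integer. For small $h>0$, let us define
$$f_h(y) := g\big(\min\{y,\,1-2h-y\}\big), \qquad y\in I.$$
This is a uniform $\lambda$-expander of degree $\lceil\lambda\rceil+1$, equal to $g$ on $[0,\hf-h]$. Put
$$x := \hf-h, \qquad x' := \hf-2h.$$
The turning values of $f_h$ are among $0$, $\hf$ and $g(x)$, while $f_h(\hf) = g(x')$. We call $h$ \emph{admissible} if $g^k(x)$ and $g^k(x')$ lie in $(0,\hf-h)$ for all $k\geq1$. If, in addition, these two orbits are finite, then $f_h$ is postcritically finite.

We follow both orbits at once by means of $G := g\times g$. A \emph{segment} will be a line segment of slope $\pm2$ in $Y\times Y$, and its \emph{length} is that of its first projection. The \emph{boundary} is that of the square $I\times I$. Note that $(x,x')$ runs along a segment as $h$ varies.

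\begin{lemma} \label{grow}
There are $\eta, C>0$ such that every segment of length $\delta\le\eta$ has a subsegment which $G^n$ maps affinely onto a segment of length $\eta$, with $1\le n\le C\log(1/\delta)$. Up to time $n$, this subsegment stays at distance at least $\delta^C$ from the boundary.
\end{lemma}

\begin{proof}
Fix $k$ with $\lambda^k\geq6$, and let $6\eta$ be smaller than all laps of $g^k$. Then $G^k$ cuts a segment of length at most $3\eta$ into at most three affine pieces, and the image of one of them is at least twice as long as the segment. Iterating, we map a subsegment affinely onto a segment of length $3\eta$. Its middle third stays at distance at least $\eta\lambda^{-n}$ from the boundary.
\end{proof}

\begin{lemma} \label{start}
Suppose that $\lambda$ is an algebraic integer, and that $D_\lambda(1/\mu)=0$ for all its conjugates $\mu$ with $|\mu|>1$.
\begin{enumerate}
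\item[(a)] There is $C$ such that, for $n\geq2$, the image of each lap of $g^n$, or of $g^n|_Y$, has length at least $n^{-C}$.
\item[(b)] For each $\delta>0$ there are an interval of parameters $h<\delta$ and a time $N$ such that $G^N(x,x')$ runs affinely over a segment of length $\eta$, and $g^k(x), g^k(x')\in(0,\hf-h)$ for $1\le k\le N$.
\end{enumerate}
\end{lemma}

\begin{proof}
The endpoints of the images in (a) are among $0$ and the points $g^k(\hf)$ with $k\le n+1$. These belong to $\frac12\Z[\lambda]$. Their conjugates corresponding to $|\mu|\le1$ are $O(n)$. Those corresponding to $|\mu|>1$ are bounded, since they are rescaled tails of the series $\theta(\hf^-,1/\mu) = \hf$. As the norm of a non-zero algebraic integer has modulus at least $1$, (a) follows.

For (b), let $n$ be large and let $\beta\le\lambda^{-n}$ be the length of the last lap of $g^n$. Take $h\in[\beta/8,\beta/4]$. Both $x$ and $x'$ are at distance at least $h$ from the ends of this lap. So, for $1\le k\le n$, their images under $g^k$ are at distance at least $\lambda^kh$ from the ends of $I$. At time $n$ we have a segment of length at least $n^{-C}/8$, by (a). Lemma \ref{grow} then brings a part of it to length $\eta$, keeping a distance from the boundary which is at least a fixed power of $1/n$. This distance exceeds $h$ for large $n$.
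\end{proof}

Let now $\lambda>\sqrt2$ be a Salem number, so that Lemma \ref{start} applies. Let $\alpha_1^{\pm1},\dots,\alpha_q^{\pm1}$ be its conjugates on the unit circle, and let $U := \textup{diag}(\alpha_1,\dots,\alpha_q)$. We give $\mathbb{C}^q$ its real inner product, and set
$$S_n(y) := \sum_{k<n}\epsilon_k(y)\,a(g^ky)\,\big(\alpha_1^{-k-1},\dots,\alpha_q^{-k-1}\big).$$
This vector is constant on the interior of each lap of $g^n$.

\begin{lemma} \label{steer}
There are $T, \delta_0>0$ with the following property. Given a segment of length $\eta/2$, two signs $\epsilon,\epsilon'$ and a unit vector $\xi\in\mathbb{C}^q$, there is a subsegment which $G^\tau$ maps affinely onto a segment of length $\eta$, for some $1\le\tau\le T$. Up to time $\tau$ it stays at distance at least $\delta_0$ from the boundary, and its points $(y,y')$ satisfy
$$\langle2\epsilon S_\tau(y)-\epsilon'S_\tau(y'),\xi\rangle\geq1.$$
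\end{lemma}

\begin{proof}
Let $M_n(\xi)$ be the maximum of $|\langle S_n,\xi\rangle|$ over the laps of $g^n|_Y$. We claim that $M_n(\xi)\geq\kappa_0n$ for large $n$, with $\kappa_0>0$ independent of the unit vector $\xi$.

All concatenations of the blocks $01\,1^j$ and $10\,1^j$, of length $l := j+2$, belong to $X$. By \eqref{swap}, exchanging the block in position $k\ge0$ changes $S_n$ by $\pm U^{-kl}w$, where $w := (\alpha_\nu^{-1}-\alpha_\nu^{-2})_\nu$. Hence
$$2M_n(\xi)\geq\sum_{k<\lfloor n/l\rfloor}|\langle U^{-kl}w,\xi\rangle|.$$
The $2q$ numbers $\alpha_\nu^{\pm l}$ are distinct, since $\lambda^l$ has the same degree as $\lambda$. So any $2q$ consecutive vectors $U^{-kl}w$ span $\mathbb{C}^q$ over $\mathbb{R}$. As $U$ is unitary, the claim follows.

Next, there are $n_1$ and $c>0$ with the following property. Given an interval of length $\eta/2$ and an interval $K\subseteq Y$, a subinterval of the former is mapped affinely by $g^{n_1}$, with either prescribed orientation, onto a subinterval of $K$ of length at least $c|K|$. Indeed, we first return to $W^+$. We then return to $W^+$ again, along a word $1^{k+k'+1}$ or $1^k01^{k'}$; these have opposite orientations. Finally, we use a fixed iterate which maps $W^+$ onto $Y$.

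Let us apply this to a lap $K$ of $g^n|_Y$ which realizes $M := M_n(U^{n_1}\xi)$. We have
$$S_{n_1+n}(y) = S_{n_1}(y)+\epsilon_{n_1}(y)\,U^{-n_1}S_n(g^{n_1}y).$$
With the right orientation, we obtain an interval of values of $y$ on which $\langle\epsilon S_{n_1+n}(y),\xi\rangle\geq M-O(1)$. Whatever $y'$ does, we have $|\langle S_{n_1+n}(y'),\xi\rangle|\le M+O(1)$.

By Lemma \ref{start}(a), the image of this interval under $g^{n_1+n}$ has length at least $cn^{-C}$. The corresponding values of $y'$ fill an interval of length at most $\lambda^{-n_1-n}$. So, by Lemma \ref{growth}(c), for any $\kappa>0$ and large $n$ there is a subsegment which $G^{n_1+n}$ maps affinely onto a segment of length $3e^{-2\kappa n}$. We keep its middle third and apply Lemma \ref{grow}, which takes time $O(\kappa n)$. In total, the inner product in the statement is at least
$$2M-M-O(1)-O(\kappa n).$$
This exceeds $1$ if we fix $\kappa$ small and then $n$ large. The choice of $n$ determines $T$ and $\delta_0$.
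\end{proof}

\begin{proof}[Proof of Theorem \ref{salem}]
Suppose first that $\lambda>\sqrt2$. The quantity
$$\rho_k := 2\epsilon_k(x)\,g^k(x)-\epsilon_k(x')\,g^k(x')$$
satisfies $\rho_0=\hf$ and
$$\rho_{k+1} = \lambda\rho_k-2\epsilon_k(x)a(g^kx)+\epsilon_k(x')a(g^kx').$$
So it belongs to $\frac12\Z[\lambda]$ and is constant on each affine piece of the family. Together with the two signs, it determines the line which carries that piece at time $k$. Both $\rho_k$ and its conjugate corresponding to $1/\lambda$ are bounded.

Let $\hat\rho_k\in\mathbb{C}^q$ be the vector of its conjugates corresponding to $\alpha_1,\dots,\alpha_q$. If $(y,y') = G^k(x,x')$, then
$$\hat\rho_{k+\tau} = U^\tau\big(\hat\rho_k-2\epsilon_k(x)S_\tau(y)+\epsilon_k(x')S_\tau(y')\big).$$

Divide each line into \emph{cells} by the points whose first coordinate lies in $\frac\eta2\Z$. Start from the segment of Lemma \ref{start}(b), with $\delta<\delta_0$. Choose a cell in it, apply Lemma \ref{steer} with $\xi$ in the direction of $\hat\rho$ (arbitrary if $\hat\rho=0$), choose a cell in the image, and repeat. At each step $|\hat\rho|$ changes by a bounded amount, and it decreases whenever it is large. Hence all conjugates of $\rho$ stay bounded, and only finitely many cells occur.

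Some cell therefore occurs twice. It then contains a periodic point of $G$ whose orbit keeps distance at least $\delta_0$ from the boundary. Pulling it back, we get an admissible $h<\delta$ for which $x$ and $x'$ have finite orbits. Letting $\delta\to0$ gives infinitely many maps $f_h$. They are not affinely conjugate, as they share their first turning point and its image, but not their last turning point.

If $\lambda<\sqrt2$, then $g$ maps $[z,\hf]$ into $[0,z]$. On $[z,\hf]$, the map $g^2$ is conjugate by an increasing affine map to the folded map of slope $\lambda^2$. So an admissible parameter with finite orbits for the Salem number $\lambda^2$ gives one for $\lambda$, and we conclude by induction.
\end{proof}

\section{Density of postcritically finite maps} \label{s:dense}

Let us extend uniform expanders linearly to the real line. We denote by $\mathcal{U}_d(\lambda)$ the space of those of degree $d$ whose turning points have bounded orbits, with the topology of convergence of turning points and turning values. Suppose that postcritically finite maps are dense in it, and that $\sqrt2<\lambda\le d-1$. Then $\lambda$ is an algebraic integer, which we may assume is not in $\Z$.

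\begin{lemma} \label{vanish}
Let $\mu$ be a conjugate of $\lambda$ with $|\mu|>1$, and let $t=1/\mu$. Then $D_\lambda(t)=0$, and for each admissible $h$ we have
\begin{equation} \label{Dh}
4\theta(\hf-h,t)-2\theta(\hf-2h,t) = 1.
\end{equation}
\end{lemma}

\begin{proof}
Let us recall the kneading matrix \cite{MT} of a map $f\in\mathcal{U}_d(\lambda)$. Given $v\in\mathbb{C}^d$, let $H_v$ be the bounded function of one-sided germs which satisfies
$$H_v(y) = v_\nu+t\,\sigma_\nu H_v(f(y))$$
on the $\nu^{th}$ lap, where $\sigma_\nu$ is the sign of the slope. The kneading matrix sends $v$ to the $d-1$ jumps of $H_v$ at the turning points. Its entries are power series in $t$ with bounded integer coefficients.

At $t=1/\lambda$ its kernel has dimension at least $2$, as both $H=1$ and $H(y)=y$ are of the form $H_v$. If $f$ is postcritically finite, the entries lie in $\mathbb{Q}(t)$, so the same is true at $t=1/\mu$. By density, it is also true for any $f$ such that no turning point lands on a turning point, since the matrix is continuous at such a map.

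Extend $f_h$ to a map of degree $d$ by continuing its last lap beyond $\hf$, and adding laps whose turning values alternate between $0$ and $\hf$. As $h$ is admissible, no turning point lands on a turning point. So at $t=1/\mu$ the kernel contains some $v\neq0$ with $v_1=0$. Let $H := H_v$ and $c := 2H(\hf)$, and note that $H(0)=0$.

The absence of jumps gives, lap after lap, $v_\nu = c\,t\,a$ on the laps inherited from $g$, where $a$ is the digit of the lap. Hence $H=c\,\theta$ at $x$ and $x'$. Moreover $c\neq0$, since otherwise $v=0$. The absence of a jump at $x$ gives
$$H(\hf)-H(x) = H(x)-H(x'),$$
which is \eqref{Dh}.

If the $g$-orbit of $\hf$ meets no turning point, the same argument applied to $g$ gives $\hf=\theta(\hf^-,t)$, that is, $D_\lambda(t)=0$. Otherwise $D_\lambda$ is a rational function with rational coefficients which vanishes at $1/\lambda$, and so it vanishes at $1/\mu$.
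\end{proof}

\begin{proof}[Proof of Theorem \ref{dense}]
Suppose that $\lambda$ has a conjugate $\mu\neq\lambda$ with $|\mu|>1$, and let $t=1/\mu$. By Lemmas \ref{vanish} and \ref{gap} we have $|\mu|<\lambda$, so $\gamma := \log|\mu|/\log\lambda<1$.

The jumps of $y\mapsto\theta(y,t)$ are multiples of $D_\lambda(t)=0$, so this function extends to a continuous function $H$ on $I$. On each lap, $H\mp tH\circ g$ is constant. By Lemma \ref{growth}(c), for every $\kappa>0$ we have
\begin{equation} \label{osc}
\textup{osc}_KH = O\big(e^{\kappa n}|t|^n\big) \qquad\textup{whenever } |K|\le\lambda^{-n}.
\end{equation}

\emph{Claim: neither of the functions $2H(y)\pm H(y')$ is constant on any segment.} Suppose one of them is. Shrinking the segment, we may assume that its second projection is the homeomorphic image of a subinterval of $W$ under some $g^{n'}$. Shrinking again, we may assume that its first projection is mapped homeomorphically onto $W$ by some $g^n$, with $n$ large.

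Composing these identifications gives an affine contraction $\varphi:W\to W$ of ratio $2\lambda^{-N}$, where $N := n+n'$, which multiplies the moduli of increments of $H$ by $2|t|^N$. Since $\Delta(W)$ does not vanish at $t$, the oscillation of $H$ on $\varphi^k(W)$ is a positive constant times $(2|t|^N)^k$. By \eqref{osc}, it is also $O\big(e^{\kappa kN}(2^\gamma|t|^N)^k\big)$ for every $\kappa>0$. As $\gamma<1$, this is a contradiction, and the claim is proven.

By compactness, there is $\delta_1>0$ such that, for either sign, every segment of length $\eta$ has two subsegments of length $\delta_1$ on which $2H(y)\pm H(y')$ has disjoint ranges. Applying Lemma \ref{grow} repeatedly, we find in each of them a point whose whole orbit keeps distance at least $\delta_2$ from the boundary, where $\delta_2>0$ depends only on $\delta_1$.

By Lemma \ref{vanish}, we can apply Lemma \ref{start}(b), with $\delta<\delta_2$. On the segment it provides, the two points just found correspond to admissible parameters. Along this segment, with $(y,y') = G^N(x,x')$ and constant signs $\epsilon,\epsilon'$, we have
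$$2H(x)-H(x') = \textup{const}+t^N\big(2\epsilon H(y)-\epsilon'H(y')\big).$$
So the left-hand side of \eqref{Dh} takes different values at two admissible parameters, which is impossible. Thus all the other conjugates of $\lambda$ lie in the closed unit disk.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{growth}]
Since the inverse of lap $1$ maps $W^+$ into itself, an interval which returns at some time also returns at all later times.

Let us check that every interval returns. Some iterate of it contains $Y$, so a subinterval is mapped homeomorphically onto a one-sided neighbourhood of $z$. This contains one of the points $w_k$ in its interior. A small neighbourhood of $w_k$ is mapped homeomorphically onto a neighbourhood of $z$, which contains a pull-back of $W^+$. By compactness, for each $\eta>0$ all intervals of length at least $\eta$ return at a common time $n(\eta)$.

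(a) Fix $k$ with $\lambda^k\geq4$. An interval shorter than all laps of $g^k$ is cut by $g^k$ into at most two pieces, and the image of one of them is at least twice as long as the interval. So a definite length is reached in time $O(\log(1/\delta))$.

(b) Since $\LL^k\one = O(\lambda^k)$, the map $g^n$ has at most $C\lambda^n$ laps. The images of the laps of $g^n|_W$ have total length $\lambda^n|W|$. Those of length less than $\eta := |W|/(2C)$ account for at most half of this. As each image has length at most $\hf$, at least $\lambda^n|W|$ of them have length at least $\eta$. We take $\ell := n+n(\eta)$, with $n$ large.

(c) Fix $k$ with $e^{\kappa k}\geq2$. Except during a bounded number of final steps, the iterates of the interval are shorter than all laps of $g^k$. So the number of laps at most doubles every $k$ steps.
\end{proof}

\end{document}
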